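\documentclass{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{defn}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[teor]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\qbar}{\bar{\Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Norm}{\mathrm{N}}

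\begin{document}

\title[Genuine Bianchi newforms of level one]{Do the genuine Bianchi newforms of level one form a single orbit?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11F75, 11G18, 11F80}

\keywords{Bianchi modular form, Maeda's conjecture, Shimura curve, quaternionic multiplication}

\begin{abstract}
Rahm and \c{S}eng\"un asked whether the Bianchi newforms of level one and given weight which are not lifts always form a single Galois orbit, up to complex conjugation. We show that this analogue of Maeda's conjecture fails in weight two for infinitely many imaginary quadratic fields. We also show that such newforms exist for $\gg H^{11/24-\varepsilon}$ imaginary quadratic fields of absolute discriminant at most $H$. The newforms come from quadratic points on the Shimura curve of discriminant $6$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

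Let $K$ be an imaginary quadratic field with ring of integers $R_K$, and let $\sigma$ be its non-trivial automorphism. By the space of Bianchi cusp forms of level one and weight two over $K$ we mean, as in \cite{FGT} and \cite{RS}, the Hecke module
$$
S(K)=H^1_{\mathrm{cusp}}(\SL_2(R_K),\C).
$$

Its Hecke eigenclasses, or newforms, arise from cuspidal automorphic representations $\pi$ of $\GL_2(\A_K)$. A newform is {\em lifted} if $\pi$ is a twist of a base change from $\Q$ or is induced from a quadratic extension of $K$. Otherwise it is {\em genuine}. The group $\Aut(\C)\times\langle\sigma\rangle$ permutes the systems of eigenvalues of the genuine newforms. Write $o(K)$ for the number of orbits.

The dimension of the lifted subspace was determined, in all weights, by Finis, Grunewald and Tirao \cite{FGT}. It grows linearly with the discriminant. Our knowledge of the genuine newforms of level one comes from computations, and these show them to be very rare. Rahm and \c{S}eng\"un \cite{RS} computed $4986$ spaces of various weights over $186$ fields and found genuine forms in $29$ of them. The table below reproduces their findings in weight two.

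$$
\begin{array}{|c||c|c|c|c|c|c|c|c|}
\hline -\disc(K) & 223 & 407 & 415 & 455 & 571 & 643 & 1003 & 1051\\
\hline \text{dimension} & 2&2&2&2&2&2&2&2\\
\hline
\end{array}
$$
\centerline{{\bf Table 1.} The genuine subspaces of $S(K)$ found in \cite{RS}.}
\medskip

The example of discriminant $-643$ goes back to Scheutzow \cite{Sc}. The one of discriminant $-223$ was matched with an abelian surface by Berger, Demb\'el\'e, Pacetti and \c{S}eng\"un \cite{BDPS}.

In each of the $29$ spaces the genuine newforms make up one orbit. This led Rahm and \c{S}eng\"un to ask, by analogy with Maeda's conjecture, whether the same happens for every field and every weight \cite[\S 3, Question 3]{RS}. In weight two this would mean that $o(K)\leq 1$ for all $K$. They also note that their data do not suggest any quantitative statement on how often genuine forms occur. We answer the question in the negative, and we give a lower bound for the number of fields with genuine forms.

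\begin{teor}\label{main}
\begin{enumerate}
\item[(i)] There are infinitely many imaginary quadratic fields $K$ with $o(K)\geq 2$.

\item[(ii)] Let $\varepsilon>0$. For $H$ large enough, there are at least $H^{11/24-\varepsilon}$ imaginary quadratic fields $K$ with $|\disc(K)|\leq H$ and $o(K)\geq 1$.
\end{enumerate}
\end{teor}

We know of no earlier example with $o(K)\geq 2$, and of no earlier proof that $o(K)\geq 1$ infinitely often. Setzer \cite{Set} constructed elliptic curves with everywhere good reduction over infinitely many quadratic fields, but they have rational $j$-invariant and give lifted forms. Schembri \cite{Sch} exhibited four abelian surfaces with quaternionic multiplication which correspond to genuine newforms, all of non-trivial level.

Calegari observed that two unrelated elliptic curves with everywhere good reduction over the same field, neither coming from $\Q$, would give a negative answer (cf.\,\cite[\S 3]{RS}). Elliptic curves leave little room for this. Their $j$-invariants must be integral, and in an imaginary quadratic field the numbers $|j|$ and $|j-1728|$ then differ by a bounded amount. See Remark \ref{elliptic} for a family which gives $o(K)\geq 1$.

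We use instead abelian surfaces with quaternionic multiplication. These have potentially good reduction everywhere, so no integrality condition is needed. For the algebra of discriminant $6$ they are parametrized, up to Atkin-Lehner involutions, by a projective line with elliptic points of orders $4$, $2$, $6$ at $0$, $1$, $\infty$. Away from $6$, the projective Galois representation attached to a point $x\in K$ is unramified as soon as $x$ meets these three points with multiplicities divisible by $4$, $2$, $6$. For a quadratic point this is essentially a condition on norms. This last device is the one Yamamoto \cite{Ya} used to construct unramified abelian extensions of quadratic fields; see \cite{BG} and \cite{DG} for its geometric setting.

For $(ii)$ we take $x$ such that $|x|=b^2/c^3$ and $|x-1|=a/c^3$ for integers $a$, $b$, $c$. For $(i)$ we want both $x$ and $x/\lambda$ to qualify, where $\lambda$ is a suitable twelfth power. So the distances from $x$ to the three points $0$, $1$, $\lambda$ should all be rational. We arrange this by moving $x$ along a Cartesian oval, a curve classically known to have three collinear foci.

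Sections \ref{galois} and \ref{modular} attach newforms to such points, Section \ref{oval} studies the oval, and Theorem \ref{main} is proved in Section \ref{last}. We do not determine the eigenvalue of $\mathrm{diag}(-1,1)$ on our classes, and we say nothing about weights greater than two.

\section{Galois representations attached to points on a Shimura curve}\label{galois}

Let $B$ be the quaternion algebra over $\Q$ of discriminant $6$ and let $\cO$ be a maximal order in $B$. A {\em QM surface} over a field $k$ is an abelian surface $A/k$ with an embedding $\cO\hookrightarrow\End_k(A)$. For a prime $\ell\geq 5$ invertible in $k$, the Tate module $T_\ell(A)$ is the sum of two copies of a representation
$$
\rho_{A,\ell}:\,G_k\longrightarrow \GL_2(\Z_\ell).
$$

Suppose $k$ is a number field. Then $A$ has potentially good reduction at every finite place \cite[Ch.\,III]{BC}. The $\rho_{A,\ell}$ have cyclotomic determinant and form a compatible system with integer traces. They have open image unless $A$ has complex multiplication \cite{Oh}.

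Let $X/\Q$ be the coarse moduli curve of QM surfaces. It is smooth, projective and geometrically connected. For $d\mid 6$, let $I_d$ be the two-sided ideal of $\cO$ of reduced norm $d$. The maps $w_d:A\mapsto A/A[I_d]$ form the Atkin-Lehner group $W\simeq(\Z/2\Z)^2$. The quotient $X^*=X/W$ is uniformized by the triangle group of signature $(2,4,6)$; see \cite[\S 3.1]{El}. Its three elliptic points are rational. We identify $X^*$ with $\PP^1_\Q$ by means of the coordinate $t$ for which the points of orders $4$, $2$, $6$ are $t=0$, $1$, $\infty$. They have complex multiplication by $\Q(\sqrt{-1})$, $\Q(\sqrt{-6})$, $\Q(\sqrt{-3})$, respectively.

Fix a prime $\ell\geq 5$ and let $n\geq 1$. The QM surfaces with a full level $\ell^n$ structure have a fine moduli scheme, which is a smooth projective curve over $\Z[1/6\ell]$ (cf.\,\cite{BC}, \cite{Bu}). Let $\cY_n$ be its quotient by the scalars $(\Z/\ell^n\Z)^*$. This is again a smooth projective curve. The group
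$$
G_n=\PGL_2(\Z/\ell^n\Z)\times W
$$
acts on it, and the generic fibre of $\cY_n/G_n$ is $X^*$.

The kernel of $\PGL_2(\Z_\ell)\to\PGL_2(\F_\ell)$ is torsion free. It follows that, in characteristic $0$, the stabilizers in $G_n$ of the points above $0$, $1$, $\infty$ are cyclic of orders $4$, $2$, $6$ and inject into $\PGL_2(\F_\ell)$. All other stabilizers are trivial.

Let $k$ be a field of characteristic $0$ and let $x\in k\setminus\{0,1\}$. The fibres of the curves $\cY_n$ above $x$ form a projective system of $G_n$-torsors over $k$. Forgetting the factor $W$, we obtain a representation
$$
r_{x,\ell}:\,G_k\longrightarrow\PGL_2(\Z_\ell),
$$
well defined up to conjugation. This is the quaternionic counterpart of the projective representation attached to a $\Q$-curve (cf.\,\cite{Ri}). If $A$ is a QM surface above $x$, defined over a finite extension $k'$ of $k$, then $r_{x,\ell}|_{G_{k'}}$ is the projectivization of $\rho_{A,\ell}$. We write
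$$
\bar r_x:\,G_k\longrightarrow \PGL_2(\F_5)\simeq S_5
$$
for the reduction of $r_{x,5}$.

\begin{lema}\label{tame}
Let $p\geq 5$, $p\ne \ell$, and let $k/\Q_p$ be a finite extension with normalized valuation $v$. Let $x\in k\setminus\{0,1\}$ and assume that
\begin{equation}\label{val}
4\mid\max(v(x),0),\qquad 2\mid\max(v(x-1),0),\qquad 6\mid\max(-v(x),0).
\end{equation}
Then $r_{x,\ell}$ is unramified.
\end{lema}

{\em Proof.} Let $R$ be the ring of Witt vectors of $\bar\F_p$. Let $P\in\cY_n(\bar\F_p)$, with underlying surface $A$. An element $(g,w_d)\in G_n$ which fixes $P$ is induced by an $\cO$-linear isogeny $\phi:A\to A$ with kernel $A[I_d]$. Then $\phi^2/d$ is an automorphism. The algebra $\End_{\cO}(A)\otimes\Q$ is an imaginary quadratic field or a definite quaternion algebra, so $(\phi^2/d)^{12}=1$. Hence the stabilizer of $P$ has exponent dividing $24$, and its order $e$ is prime to $p$.

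The stabilizer acts faithfully on the completed local ring of $\cY_n\otimes R$ at $P$. Since $p\nmid e$, we can write this ring as $R[[z]]$ in such a way that the action on $z$ is through a faithful character. The ring of invariants is $R[[z^e]]$. Thus $(\cY_n/G_n)\otimes R$ is smooth, and each of its residue discs contains at most one branch point, namely $z^e=0$ when $e>1$.

In particular $0$, $1$, $\infty$ have distinct reductions, and $t$ identifies this quotient with $\PP^1_R$. The cover is \'etale outside these three sections. Around them it is given by extracting a root of order $4$, $2$, $6$ of a unit multiple of $t$, $t-1$, $1/t$, respectively. By (\ref{val}), the fibre above $x$ is unramified for every $n$. $\Box$

\begin{lema}\label{wild}
There are $t_0\in\Q\setminus\{0,1\}$ and $\delta>0$ with the following property. If $p\in\{2,3\}$, $k/\Q_p$ is finite and $x\in k$ satisfies $|x-t_0|_p<\delta$, then $x\neq 0,1$ and $r_{x,5}$ is unramified.
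\end{lema}

{\em Proof.} The field $M=\Q(\sqrt{-19})$ has class number one, and $2$ and $3$ are inert in it. By Eichler's theory of optimal embeddings, $X$ has four points with complex multiplication by $R_M$, and $W$ permutes them transitively. Their common image $t_0\in X^*$ is therefore rational. It is not an elliptic point.

Let $E/\Q$ be an elliptic curve of conductor $19^2$ with complex multiplication by $R_M$. Then $A=\cO\otimes_{R_M}E_M$ is a QM surface over $M$ above $t_0$, and it has good reduction at $2$ and $3$. Take $\ell=5$. All points of $\cY_1$ above $t_0$ are defined over $M(A[5])$, which is unramified at $2$ and $3$.

By the inverse function theorem, the cover $\cY_1\to X^*$ splits above a $p$-adic disc around $t_0$, over an unramified extension of $\Q_p$. For $x$ in this disc, $\bar r_x$ is unramified. So the image of inertia under $r_{x,5}$ lies in a torsion free group. It is also finite, by potentially good reduction. Hence it is trivial. $\Box$

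\begin{defn}\label{adm}
Let $k$ be a number field, $v$ a finite place of $k$ above $p$, and $x\in k\setminus\{0,1\}$. We say that $x$ is admissible at $v$ if either $p\geq 5$ and (\ref{val}) holds, or $p\leq 3$ and $|x-t_0|_p<\delta$ in $k_v$. We say that $x$ is admissible if it is so at every finite place.
\end{defn}

\begin{lema}\label{rigid}
Let $k$ be a number field and let $x\in k\setminus\{0,1\}$ be such that $\bar r_x(G_k)\supseteq A_5$. Then $r_{x,\ell}$ has Zariski dense image for all $\ell\geq 5$. Any homomorphism $r':G_k\to\PGL_2(\qbar_\ell)$ which agrees with $r_{x,\ell}$ on an open subgroup is equal to $r_{x,\ell}$.
\end{lema}

{\em Proof.} The points of $X$ above $x$ are defined over a multiquadratic extension of $k$. By Jordan's theorem \cite[Theorem 1.1]{Jo}, a point of $X$ over a field which splits $B$ is represented by a QM surface over that field. As $\Q(\sqrt{-1})$ splits $B$, there is a QM surface $A$ above $x$ defined over a multiquadratic extension of $k$. The image of $\rho_{A,5}$ is not solvable, so $A$ does not have complex multiplication. Hence all $\rho_{A,\ell}$ have open image.

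Suppose that $r'$ and $r_{x,\ell}$ agree on an open subgroup $U$, which we may take to be normal. For $g\in G_k$, the element $r'(g)^{-1}r_{x,\ell}(g)$ centralizes the Zariski dense group $r_{x,\ell}(U)$. It is therefore trivial. $\Box$

\section{The case of imaginary quadratic points}\label{modular}

Keep the notation of Section \ref{galois}. Let $F$ be an imaginary CM field. We say that a cuspidal automorphic representation $\pi$ of $\GL_2(\A_F)$ has {\em weight two} if it is regular algebraic with the infinitesimal character of the trivial representation. For an isomorphism $\iota:\qbar_\ell\simeq\C$, let $r_\iota(\pi):G_F\to\GL_2(\qbar_\ell)$ be the associated Galois representation \cite{HLTT}.

A representation $\bar\rho:G_F\to\GL_2(\F_5)$ is {\em decomposed generic} if there is a prime $q\neq 5$, totally split in $F$, such that at every place above $q$ the representation $\bar\rho$ is unramified and the ratio of the eigenvalues of Frobenius is not $q^{\pm1}$. We need the following special case of the results of Caraiani and Newton \cite[Theorems 6.1 and 5.2]{CN}.

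\begin{teor}\label{CN}
Let $F$ be an imaginary CM field with $\zeta_5\notin F$. Let $\bar\rho:G_F\to\GL_2(\F_5)$ be decomposed generic, with cyclotomic determinant and with image containing $\SL_2(\F_5)$. Let $E/F$ be an elliptic curve with $E[5]\simeq\bar\rho$.
\begin{enumerate}
\item[(i)] $E$ is modular.
\item[(ii)] Assume $E$ has good reduction above $5$. Let $\rho:G_F\to\GL_2(\Z_5)$ be a lift of $\bar\rho$ with cyclotomic determinant, unramified almost everywhere. Assume that at each place above $5$ it is potentially Barsotti-Tate, and potentially ordinary if and only if $E$ is ordinary. Then $\rho^\vee\simeq r_\iota(\pi)$ for a cuspidal $\pi$ of weight two.
\end{enumerate}
\end{teor}

The lifting theorem of \cite{CN} asks in addition that $\zeta_5$ does not lie in the field cut out by the projectivization of $\bar\rho$. This holds here, because the largest abelian extension of $F$ in that field is $F(\sqrt5)$.

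For the rest of this section $K$ is an imaginary quadratic field, $x\in K\setminus\Q$, $\bar x=\sigma(x)$, and we make the following

\vspace{0.1cm}

{\bf Assumption.} {\em The point $x$ is admissible, the norms $\Norm_{K/\Q}(x)$ and $\Norm_{K/\Q}(x-1)$ are squares in $\Q$, and $\bar r_x(G_K)\supseteq A_5$.}

\begin{prop}\label{auto}
There is a cuspidal automorphic representation $\pi_x$ of $\GL_2(\A_K)$ of weight two such that
\begin{enumerate}
\item[(i)] for every $\ell\geq5$ and every $\iota:\qbar_\ell\simeq\C$, the projectivization of $r_\iota(\pi_x)$ is conjugate to $r_{x,\ell}$;
\item[(ii)] for every finite place $v$, $\pi_{x,v}$ is a twist of an unramified representation.
\end{enumerate}
\end{prop}

{\em Proof.} We first find a QM surface above $x$ over a CM field. The cover $X\to X^*$ is geometrically connected, has group $W$ and is unramified outside $0,1,\infty$. Thus
$$
\Q(X)=\Q(t)\bigl(\sqrt{c_0t},\sqrt{c_1(t-1)}\bigr)
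$$
for some $c_0,c_1\in\Q^*$. If $\Norm_{K/\Q}(x)=u^2$, then $x(x+\bar x+2u)=(x+u)^2$. Hence $x\in\Q^*K^{*2}$, and likewise $x-1\in\Q^*K^{*2}$. Therefore
$$
L=K\bigl(\sqrt{c_0x},\sqrt{c_1(x-1)},\sqrt{-1}\bigr)
$$
is multiquadratic over $\Q$, and in particular it is a CM field. By Jordan's theorem there is a QM surface $A/L$ above $x$. Let $\bar\rho$ be the reduction of $\rho_{A,5}$. As $A_5$ is perfect, the restriction of $\bar\rho$ to any solvable extension of $L$ has image containing $\SL_2(\F_5)$.

Next we check the hypotheses of Theorem \ref{CN} over a solvable extension. Let $M$ be the Galois closure over $\Q$ of the field cut out by the projectivization of $\bar\rho$. The group $\Gal(M/L(\sqrt5))$ is a subdirect product of copies of $A_5$, so it is perfect. Since $\zeta_5\notin L(\sqrt5)$, we get $\zeta_5\notin M$. By Chebotarev's theorem there is a prime $q\equiv-1$ mod $5$ which is totally split in $M$ and above which $A$ has good reduction. At every place above $q$, Frobenius acts on $\bar\rho$ as a scalar. Hence $\bar\rho$ is decomposed generic over any extension of $L$ in which $q$ is totally split.

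The elliptic curves whose $5$-torsion is symplectically identified with $\bar\rho$ are parametrized by an open subset of $\PP^1_L$ \cite[\S 1]{ST}. For each place $v\mid 5$ of $L$, choose a finite extension of $L_v$ over which this family has a member with good ordinary reduction and a member with good supersingular reduction. By \cite[Lemma 4.1.2]{CHT} there is a totally real solvable Galois extension $F^+/\Q$, totally split at $q$, whose completion at $5$ contains the Galois closures over $\Q_5$ of all these fields.

Put $F=LF^+$. It is a CM field, solvable over $\Q$, in which $q$ is totally split. In particular $\zeta_5\notin F$. By weak approximation on $\PP^1_F$ there is an elliptic curve $E/F$ with $E[5]\simeq\bar\rho|_{G_F}$ and good reduction above $5$, which is ordinary at exactly those places above $5$ where $A$ is potentially ordinary. Fix $\iota_0:\qbar_5\simeq\C$. Theorem \ref{CN} gives a cuspidal $\Pi$ of weight two with $r_{\iota_0}(\Pi)\simeq\rho_{A,5}^\vee|_{G_F}$.

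We now descend to $K$. By Tate's theorem that $H^2(G_K,\Q/\Z)=0$ (cf.\,\cite[\S 6]{Se}), $r_{x,5}$ has a continuous lift to $\GL_2(\qbar_5)$ with determinant of finite order. Twist it by the square root of the pro-$5$ part of the cyclotomic character, and call the result $\rho$. Then $\rho|_{G_F}$ is the twist of $\rho_{A,5}|_{G_F}$ by a character. Comparing determinants, this character has finite order.

So $\rho^\vee|_{G_F}$ is irreducible and is attached to a cuspidal representation of weight two. Since $F/K$ is a solvable Galois extension of CM fields, $\rho^\vee\simeq r_{\iota_0}(\pi_x)$ for some cuspidal $\pi_x$ of weight two \cite[Proposition 6.5.13]{ACC}.

The base change of $\pi_x$ to $F$ is a twist of $\Pi$, and the Hecke eigenvalues of $\Pi$ are the integer traces of the compatible system of $A$. Thus, for every $\ell\geq 5$ and every $\iota$, the restriction $r_\iota(\pi_x)|_{G_F}$ is a twist of $\rho_{A,\ell}|_{G_F}$. Part $(i)$ follows from Lemma \ref{rigid}.

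For $(ii)$, take $\ell=5$ if $v\nmid 5$ and $\ell=7$ if $v\mid 5$. By Lemmas \ref{tame} and \ref{wild}, $r_{x,\ell}$ is unramified at $v$. By potentially good reduction and Weil's theorem, the ratio of its Frobenius eigenvalues has complex absolute value $1$. Varma \cite{Va} proved that $\pi_{x,v}$ and $r_\iota(\pi_x)|_{G_{K_v}}$ correspond under local Langlands up to semisimplification. Hence the cuspidal support of $\pi_{x,v}$ is a pair of characters whose ratio is unramified and unitary. The corresponding principal series is irreducible, and it is a twist of an unramified one. $\Box$

\vspace{0.2cm}

For a prime element $\varpi$ of $R_K$, let $T_\varpi$ be the usual Hecke operator on $S(K)$. We say that a newform $f$ {\em belongs to} $r:G_K\to\PGL_2(\qbar_5)$ if $r$ has a lift $\rho$ to $\GL_2(\qbar_5)$ such that
$$
T_\varpi f=\iota_0\bigl(\mathrm{Tr}\,\rho(\mathrm{Frob}_{(\varpi)})\bigr)\cdot f
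$$
for all prime elements $\varpi$ congruent to $1$ modulo some non-zero ideal. A newform which arises from $\pi$ belongs to the projectivization of $r_{\iota_0}(\pi)$.

Suppose $f$ belongs both to $r_{x,5}$ and to $r'$. By Chebotarev's theorem, the two lifts have the same traces on the Galois group of a ray class field. The first one is irreducible on this subgroup, so the two are isomorphic on it. By Lemma \ref{rigid},
\begin{equation}\label{unique}
r'\text{ is conjugate to }r_{x,5}.
\end{equation}

\begin{lema}\label{class}
There is a newform $f_x\in S(K)$ which belongs to $r_{x,5}$. All its $\Aut(\C)$-conjugates belong to $r_{x,5}$, and their images under $\sigma$ belong to $r_{\bar x,5}$.
\end{lema}

{\em Proof.} By Proposition \ref{auto} $(ii)$, the finite part of $\pi_x$ contains a vector $\varphi_f\neq0$ on which $\GL_2(\hat R_K)$ acts through a character $\chi\circ\det$. Consider the map
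$$
\varphi_\infty\longmapsto(\varphi_\infty\otimes\varphi_f)|_{\SL_2(\C)}
$$
from $\pi_{x,\infty}$ to the space of cusp forms on $\SL_2(R_K)\backslash\SL_2(\C)$. Let us show that it is injective.

Suppose that $\varphi=\varphi_\infty\otimes\varphi_f$ restricts to zero. By strong approximation $\varphi$ vanishes on $\SL_2(\A_K)$. It then vanishes at every $g$ with $\det g\in K^*\C^*\hat R_K^*$. This says that
$$
\sum_\eta\varphi\cdot(\eta\circ\det)=0,
$$
where $\eta$ runs over the characters of the class group. The summands lie in the cuspidal representations $\pi_x\otimes\eta$. These are pairwise distinct, because $r_{x,5}$ has Zariski dense image. Hence $\varphi=0$.

The representation $\pi_{x,\infty}$ remains irreducible on $\SL_2(\C)$ and has non-zero relative Lie algebra cohomology in degree one. So we obtain a non-zero class $f_x\in S(K)$; cf.\,\cite[\S 1]{FGT}. It is an eigenclass. If $\varpi\equiv1$ modulo the conductor of $\chi$, its $T_\varpi$-eigenvalue is the Hecke eigenvalue of $\pi_x$ at $(\varpi)$.

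For $\tau\in\Aut(\C)$, the class $\tau f_x$ thus belongs to the projectivization of $r_{\tau^{-1}\iota_0}(\pi_x)$. This is $r_{x,5}$ by Proposition \ref{auto} $(i)$. Finally, the conjugate of $r_{x,5}$ by $\sigma$ is $r_{\bar x,5}$, since the curves $\cY_n$ and the action of $G_n$ are defined over $\Q$. $\Box$

\begin{cor}\label{crit}
\begin{enumerate}
\item[(i)] If $\bar r_x$ and $\bar r_{\bar x}$ have distinct kernels, then $f_x$ is genuine and $o(K)\geq1$.
\item[(ii)] Let $x'\in K$ also satisfy the Assumption. If $\bar r_x$, $\bar r_{\bar x}$, $\bar r_{x'}$, $\bar r_{\bar x'}$ have pairwise distinct kernels, then $o(K)\geq2$.
\end{enumerate}
\end{cor}

{\em Proof.} The three-dimensional adjoint representation of $\PGL_2(\F_5)$ is faithful, and it is absolutely irreducible on $A_5$. By the Brauer-Nesbitt theorem, if two of the $5$-adic representations under consideration are conjugate in $\PGL_2(\qbar_5)$, then their reductions have the same kernel.

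A lifted newform belongs to a representation which either is conjugate to its $\sigma$-conjugate or has image in the normalizer of a torus. In case $(i)$, $r_{x,5}$ has neither property. So $f_x$ is genuine by (\ref{unique}).

In case $(ii)$, both $f_x$ and $f_{x'}$ are genuine. By Lemma \ref{class}, every member of the orbit of $f_x$ belongs to $r_{x,5}$ or to $r_{\bar x,5}$. By (\ref{unique}), none of them has the eigenvalues of $f_{x'}$. $\Box$

\section{Points on a Cartesian oval}\label{oval}

For parameters $u$ and $y$ put
$$
Q_{u,y}(T)=(T-1)(T-u^2)+y^2T=T^2-(1+u^2-y^2)T+u^2.
$$
Its roots $x,\bar x$ satisfy $x\bar x=u^2$ and $(x-1)(\bar x-1)=y^2$. Its discriminant is
\begin{equation}\label{heron}
\Delta(u,y)=(1+u+y)(1+u-y)(1-u+y)(1-u-y).
\end{equation}
For $u,y>0$ this is negative exactly when $|1-u|<y<1+u$. Note also that
\begin{equation}\label{degenerate}
Q_{t_0,1-t_0}(T)=(T-t_0)^2.
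\end{equation}

Let $\mu>1$ be an integer congruent to $1$ modulo $6$, and put
$$
\nu=\mu^6,\qquad\lambda=\nu^2,\qquad\alpha=\frac{1-\nu-\nu^2-\nu^3}{2\nu^2},\qquad\beta=\frac{1-\nu+\nu^2+\nu^3}{2\nu}.
$$
Then $\beta>-\alpha>1$ and
\begin{equation}\label{factors}
\beta-\nu\alpha=\nu(1+\nu),\qquad\beta+\nu\alpha=(1-\nu)/\nu.
\end{equation}
Hence $\beta^2-\lambda\alpha^2=1-\lambda$. Write $Q_u=Q_{u,\alpha u+\beta}$. Expanding $Q_u(\lambda)$ by means of the last identity, we find
\begin{equation}\label{foci}
Q_u(0)=u^2,\qquad Q_u(1)=(\alpha u+\beta)^2,\qquad Q_u(\lambda)=(\beta u+\alpha\lambda)^2.
\end{equation}

At $\nu=1$ we would have $(\alpha,\beta,\lambda)=(-1,1,1)$. In view of (\ref{degenerate}), we can and do fix $\mu$ so close to $1$ in $\Z_2$ and $\Z_3$ that, for $p=2,3$, both roots $x\in\qbar_p$ of $Q_{t_0}$ satisfy
\begin{equation}\label{near}
|x-t_0|_p<\delta,\qquad|x/\lambda-t_0|_p<\delta.
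\end{equation}

Let $\Delta(u)=\Delta(u,\alpha u+\beta)$. Its four linear factors are non-constant, because $\alpha^2\neq1$. A root shared by two of them would force $\beta^2=1$ or $\beta^2=\alpha^2$. Also $\Delta(0)=(1-\beta^2)^2\neq 0$. So $\Delta(u)$ has four distinct non-zero rational roots.

Let $\mathcal S$ be the finite set of primes which divide $6\mu$, or at which one of
$$
\alpha,\quad\beta,\quad1-\alpha^2,\quad1-\beta^2,\quad\alpha^2-\beta^2
$$
is not a unit. In the next lemma $u$ is a rational number such that $Q_u$ is irreducible, and $x$ is a root of $Q_u$. We call $u$ {\em good at $p$} if $x$ and $x/\lambda$ are admissible at all places of $\Q(x)$ above $p$.

\begin{lema}\label{local}
\begin{enumerate}
\item[(i)] If $p\notin\mathcal S$ and $v_p(u)\in\{0,2,-3\}$, then $u$ is good at $p$.
\item[(ii)] If $p\in\mathcal S$, there is a non-empty open set $U_p\subset\Q_p^*$ such that $u$ is good at $p$ whenever $u\in U_p$.
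\item[(iii)] $\Delta(u)<0$ on a non-empty open interval of positive real numbers.
\end{enumerate}
\end{lema}

{\em Proof.} $(i)$ Here $\lambda$ is a unit at $p$. If $v_p(u)=2$, then $Q_u\equiv T(T-1+\beta^2)$ mod $p$. The roots lie in $\Z_p$ and have valuations $4$ and $0$. By (\ref{foci}), neither is congruent to $1$ or $\lambda$.

If $v_p(u)=-3$, the sum and the product of the roots both have valuation $-6$. So the roots lie in $\Q_p$ and have valuations $-6$ and $0$. By (\ref{foci}), $Q_u(1)$ and $Q_u(\lambda)$ have valuation $-6$. Hence the unit root is not congruent to $1$ or $\lambda$.

If $v_p(u)=0$, both roots are units. If $1$ were a double root modulo $p$, we would have $u^2\equiv1$ and $\alpha u+\beta\equiv0$. If $\lambda$ were a double root, we would have $u^2\equiv\lambda^2$ and $\beta u+\alpha\lambda\equiv0$. Either case gives $\alpha^2\equiv\beta^2$, which is excluded. So a root $x$ congruent to $1$ is simple modulo $p$ and lies in $\Z_p$, and $v_p(x-1)=v_p(Q_u(1))$ is even. The same argument applies to $x-\lambda$.

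$(ii)$ For $p=2,3$ take a small neighbourhood of $t_0$ and use (\ref{near}).

Suppose $p\mid\mu$ and let $m=v_p(\mu)$. Then $v_p(\alpha)=-12m$ and $v_p(\beta)=-6m$. Take $U_p=\Z_p^*$. The sum of the roots has valuation $-24m$ and their product is a unit. So $v_p(x)=\pm24m$ and $v_p(x/\lambda)\in\{12m,-36m\}$. These are non-zero multiples of $12$, and (\ref{val}) holds.

Suppose finally that $p\nmid6\mu$. Then $\alpha,\beta\in\Z_p$, and by (\ref{factors}) they are not both divisible by $p$. Each of $\alpha u+\beta$ and $\beta u+\alpha\lambda$ thus vanishes on at most one residue class. Since $p\geq5$, there is a class of units $U_p$ on which neither vanishes. For $u\in U_p$, the elements $x$, $x-1$ and $x-\lambda$ are units by (\ref{foci}).

$(iii)$ The function $\alpha u+\beta-\max(1,u)$ is positive at $u=0$ and negative at $u=-\beta/\alpha>0$. At a zero in between we have $|1-u|<\alpha u+\beta<1+u$. $\Box$

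\vspace{0.2cm}

The conditions on $\bar r_x$ in Section \ref{modular} can also be secured by finitely many congruences.

\begin{lema}\label{indep}
There are $u_1\in\Q$ and a finite set of primes $\Sigma$, disjoint from $\mathcal S$, such that the following hold.
\begin{enumerate}
\item[(i)] $u_1$ and $\alpha u_1+\beta$ are units at every $q\in\Sigma$.
\item[(ii)] Let $Q\in\Q[T]$ be monic, quadratic and irreducible, with roots $x,\bar x$. If $Q$ is close enough to $Q_{u_1}$ in $\Q_q[T]$ for all $q\in\Sigma$, then the representations
$$
\bar r_x,\quad\bar r_{x/\lambda},\quad\bar r_{\bar x},\quad\bar r_{\bar x/\lambda}
$$
of $G_{\Q(x)}$ have pairwise distinct kernels, and their images contain $A_5$.
\end{enumerate}
\end{lema}

{\em Proof.} First let $u$ be an indeterminate and let $x,\bar x$ be the roots of $Q_u$. The field $\mathcal F=\qbar(u,x)$ has degree $2$ over $\qbar(u)$. Above $u=\infty$ it has a place $P$ at which $x$ has a double pole and $\bar x$ takes the value $1/(1-\alpha^2)$. Since $\alpha\beta\neq0$ and $\lambda(1-\alpha^2)=1-\beta^2$, this value is not $0$, $1$ or $\lambda$. As $Q_u(x)$ is quadratic in $u$, we also have $[\mathcal F:\qbar(x)]\leq2$.

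Let $N$ and $N'$ be the extensions of $\qbar(x)$ cut out by $\bar r_x$ and $\bar r_{x/\lambda}$. Their Galois groups are subgroups of $S_5$ with elements of orders $4$ and $6$, so both are $S_5$. Hence these two representations have image containing $A_5$ on $G_{\mathcal F}$.

The field $N'$ is ramified at $x=\lambda$ and $N$ is not. Thus $N\neq N'$, and $N\cap N'$ has degree at most $2$ over $\qbar(x)$. It follows that
$$
[NN':\qbar(x)]\geq7200>240\geq[N\mathcal F:\qbar(x)].
$$
So $\bar r_x$ and $\bar r_{x/\lambda}$ have distinct kernels on $G_{\mathcal F}$. By symmetry, the same statements hold for $\bar r_{\bar x}$ and $\bar r_{\bar x/\lambda}$. At $P$ the first two representations have inertia of order $3$, while the last two are unramified. Therefore all four kernels are distinct.

Let $J\subseteq S_5^4$ be the image of $G_{\Q(u,x)}$ under the four representations. We have shown that the four projections of $J$ contain $A_5$ and have pairwise distinct kernels. By Hilbert's irreducibility theorem there is $u_1\in\Q$ such that $Q_{u_1}$ defines a quadratic field $K_1$ and the image of $G_{K_1}$ under the four specialized representations is again $J$.

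For each $g\in J$, choose a prime of $K_1$ of degree one at which these representations are unramified and Frobenius is conjugate to $g$. Let $q_g$ be the rational prime below it. We can take the $q_g$ distinct, split in $K_1$, outside $\mathcal S$ and such that $(i)$ holds. Put $\Sigma=\{q_g:g\in J\}$.

Now let $Q$ be as in $(ii)$. Each $q_g$ splits in $\Q(x)$, and at one of the two places above it the pair $(x,\bar x)$ is close to the corresponding pair of roots of $Q_{u_1}$. By Krasner's lemma, the image of $G_{\Q(x)}$ in $S_5^4$ contains an $S_5^4$-conjugate of every $g\in J$. So each projection of this image contains elements of orders $3$ and $5$, and hence contains $A_5$. Moreover, for any two coordinates, the image contains an element which is trivial in exactly one of them. $\Box$

\section{Proof of the main results}\label{last}

Keep the notation of the previous section. Every $u_p\in\Q_p^*$ can be written as $b_p^2/c_p^3$ with $b_p,c_p\in\Z_p$: take $b_p=p^{3e}u_p^2$ and $c_p=p^{2e}u_p$ for any large $e$.

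\begin{lema}\label{approx}
Let $\mathcal P$ be a finite set of primes. For $p\in\mathcal P$ let $b_p,c_p\in\Z_p$ be non-zero. Let $I\subset\R_{>0}$ be a non-empty open interval, and let $\eta>0$. For large $Y$ there are $\gg Y^5/(\log Y)^2$ pairs of positive integers $b\asymp Y^3$, $c\asymp Y^2$ such that
\begin{itemize}
\item $|b-b_p|_p<\eta$ and $|c-c_p|_p<\eta$ for all $p\in\mathcal P$,
\item $b^2/c^3\in I$, and
\item the prime-to-$\mathcal P$ parts $b_1$ and $c_1$ of $b$ and $c$ are distinct primes.
\end{itemize}
\end{lema}

{\em Proof.} Put $b=b_1\prod_{p\in\mathcal P}p^{v_p(b_p)}$ and $c=c_1\prod_{p\in\mathcal P}p^{v_p(c_p)}$. The first condition holds if $b_1$ and $c_1$ lie in suitable invertible residue classes modulo a fixed integer. The second holds if $b_1/Y^3$ and $c_1/Y^2$ lie in suitable fixed intervals. Apply the prime number theorem for arithmetic progressions. $\Box$

\vspace{0.2cm}

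{\em Proof of Theorem \ref{main} (i).} The polynomial $\Delta(u)$ has a simple non-zero rational root. So for every large prime $p_0\notin\mathcal S\cup\Sigma$ there is a non-empty open set $U_{p_0}\subset\Z_{p_0}^*$ on which $v_{p_0}(\Delta(u))=1$.

Apply Lemma \ref{approx} with $\mathcal P=\mathcal S\cup\Sigma\cup\{p_0\}$ and with the interval of Lemma \ref{local} $(iii)$. We obtain $u=b^2/c^3$ such that $\Delta(u)<0$, $u\in U_p$ for all $p\in\mathcal S\cup\{p_0\}$, and $u$ is as close as we wish to $u_1$ at all $q\in\Sigma$.

Let $x$ be a root of $Q_u$ and let $K=\Q(x)$. This is an imaginary quadratic field, ramified at $p_0$. For every $p\notin\mathcal S$ we have $v_p(u)\in\{0,2,-3\}$. By Lemma \ref{local}, both $x$ and $x'=x/\lambda$ are admissible. By (\ref{foci}), the norms of $x$, $x-1$, $x'$ and $x'-1$ are squares. Lemma \ref{indep} provides the remaining hypotheses of Corollary \ref{crit} $(ii)$, and thus $o(K)\geq2$.

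Since $p_0$ can be taken arbitrarily large, there are infinitely many such fields. $\Box$

\vspace{0.2cm}

{\em Proof of Theorem \ref{main} (ii).} Let $\mathcal P=\{2,3\}\cup\Sigma$. Put $(u_p,y_p)=(t_0,1-t_0)$ for $p=2,3$, and $(u_p,y_p)=(u_1,\alpha u_1+\beta)$ for $p\in\Sigma$. Write $u_p=b_p^2/c_p^3$ and $y_p=a_p/c_p^3$ with $a_p,b_p,c_p\in\Z_p$.

Fix a small $\eta>0$. Let $(b,c)$ be one of the pairs of Lemma \ref{approx} for $I=(\frac9{10},\frac{11}{10})$. Consider the integers $a$ with
$$
c^3/2<a<3c^3/2,\qquad|a-a_p|_p<\eta\quad\text{for all }p\in\mathcal P.
$$
Let $x$ be a root of $Q_{u,y}$, where $u=b^2/c^3$ and $y=a/c^3$. Thus $x$ is a root of
\begin{equation}\label{form}
c^6T^2-(c^6+b^4-a^2)T+b^4.
\end{equation}
By (\ref{heron}), the discriminant $D$ of this polynomial is negative. It is the product of the four integers $c^3\pm b^2\pm a$, which we call $D_1,\dots,D_4$. We keep only those $a$ such that
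\begin{itemize}
\item[(A)] no prime outside $\mathcal P$ divides both $a$ and $c^6-b^4$;
\item[(B)] $b_1\nmid c^6-a^2$ and $c_1\nmid b^4-a^2$;
\item[(C)] no $D_i$ is divisible by the square of an integer $z>(\log Y)^2$.
\end{itemize}

Let us count them. We have $0<|c^6-b^4|\ll Y^{12}$. By inclusion and exclusion, the number of $a$ which satisfy (A) is
$$
\gg Y^6\prod_{p\mid c^6-b^4}\Bigl(1-\frac1p\Bigr)-O(Y)\gg\frac{Y^6}{\log Y}.
$$
Condition (B) discards $O(Y^4)$ values. Since $0<|D_i|\ll Y^6$, condition (C) discards
$$
\ll\sum_{(\log Y)^2<z\ll Y^3}\Bigl(\frac{Y^6}{z^2}+1\Bigr)\ll\frac{Y^6}{(\log Y)^2}
$$
values. In total we are left with $\gg Y^{11}/(\log Y)^3$ triples $(a,b,c)$.

We claim that $o(K)\geq1$ for each of the fields $K=\Q(x)=\Q(\sqrt D)$. Modulo $a$, $b$ and $c$, the integer $D$ is congruent to $(c^6-b^4)^2$, $(c^6-a^2)^2$ and $(b^4-a^2)^2$, respectively. By (A) and (B), no prime $p\notin\mathcal P$ divides both $abc$ and $D$.

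Let $p\notin\mathcal P$. If $p\nmid abc$, then $x$ and $x-1$ are units above $p$. If $p\mid abc$, then (\ref{form}) has two distinct roots in $\PP^1(\bar\F_p)$, and one of them is $0$, $1$ or $\infty$. So $p$ splits in $K$. At a place where $x$ reduces to $0$, $1$ or $\infty$, the valuation of $x$, $x-1$ or $1/x$ is $4v_p(b)$, $2v_p(a)$ or $6v_p(c)$, respectively. Hence $x$ is admissible above $p$.

If $\eta$ is small enough, $x$ is admissible above $2$ and $3$ by (\ref{degenerate}), and above $\Sigma$ by Lemma \ref{indep} $(i)$. The claim now follows from Lemma \ref{indep} $(ii)$ and Corollary \ref{crit} $(i)$.

It remains to bound the number of triples which give the same field. For $i\neq j$, one of $D_i\pm D_j$ equals $\pm2a$, $\pm2b^2$ or $2c^3$. So the $D_i$ are pairwise coprime outside $\mathcal P$. Write $D_i=d_iz_i^2$ with $d_i$ square-free and $z_i>0$. Then $d_i$ divides $\disc(K)\prod_{p\in\mathcal P}p$, and $z_i\leq(\log Y)^2$ by (C).

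Since $|\disc(K)|\ll Y^{24}$, the divisor bound shows that a given $K$ allows $O(Y^\varepsilon)$ quadruples $(D_1,\dots,D_4)$. Each quadruple determines $(a,b,c)$. We have thus found $\gg Y^{11-2\varepsilon}$ fields with $|\disc(K)|\ll Y^{24}$ and $o(K)\geq1$. Take $Y$ to be a small multiple of $H^{1/24}$. $\Box$

\begin{remark}\label{elliptic}
There is also an explicit, much thinner, family with $o(K)\geq1$. Let $c\equiv5$ mod $30$ be a positive integer, let $j$ be a root of $j(1728-j)=c^{12}$, and let $K=\Q(j)=\Q(\sqrt{864^2-c^{12}})$. By Siegel's theorem, infinitely many fields arise in this way.

The conjugate integers $j$ and $1728-j$ are coprime to each other and to $6$. So each of them generates the twelfth power of an ideal. The elliptic curve
$$
E:\quad y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac1{j-1728}
$$
has invariant $j$ and discriminant $j^2/(j-1728)^3$. It follows that $E$ has good reduction everywhere.

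At the prime above $5$ which divides $j$, the curve $E$ is supersingular and $E^\sigma$ is ordinary. Hence $E$ and $E^\sigma$ are not isogenous over $\qbar$, and in particular $E$ has no complex multiplication. By \cite{Op}, every elliptic curve over an imaginary quadratic field is modular, with matching local parameters at all places. Together with Faltings' isogeny theorem, this shows that $E$ gives a genuine newform in $S(K)$ with rational eigenvalues. The proof of Theorem \ref{main} does not use \cite{Op}.
\end{remark}

\begin{thebibliography}{BDPS}

\bibitem[ACC]{ACC} P. Allen, F. Calegari, A. Caraiani, T. Gee, D. Helm, B. Le Hung, J. Newton, P. Scholze, R. Taylor, J. Thorne, Potential automorphy over CM fields, {\em Ann. of Math.} {\bf 197} (2023), 897--1113.

\bibitem[BDPS]{BDPS} T. Berger, L. Demb\'el\'e, A. Pacetti, M. H. \c{S}eng\"un, Theta lifts of Bianchi modular forms and applications to paramodularity, {\em J. London Math. Soc.} {\bf 92} (2015), 353--370.

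\bibitem[BG]{BG} Y. Bilu, J. Gillibert, Chevalley-Weil theorem and subgroups of class groups, {\em Israel J. Math.} {\bf 226} (2018), 927--956.

\bibitem[BC]{BC} J.-F. Boutot, H. Carayol, Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v{C}erednik et de Drinfeld, {\em Ast\'erisque} {\bf 196--197} (1991), 45--158.

\bibitem[Bu]{Bu} K. Buzzard, Integral models of certain Shimura curves, {\em Duke Math. J.} {\bf 87} (1997), 591--612.

\bibitem[CN]{CN} A. Caraiani, J. Newton, On the modularity of elliptic curves over imaginary quadratic fields, arXiv:2301.10509.

\bibitem[CHT]{CHT} L. Clozel, M. Harris, R. Taylor, Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations, {\em Publ. Math. IH\'ES} {\bf 108} (2008), 1--181.

\bibitem[DG]{DG} H. Darmon, A. Granville, On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$, {\em Bull. London Math. Soc.} {\bf 27} (1995), 513--543.

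\bibitem[El]{El} N. Elkies, Shimura curve computations, in {\em Algorithmic Number Theory (ANTS III)}, Lecture Notes in Comput. Sci. {\bf 1423} (1998), 1--47.

\bibitem[FGT]{FGT} T. Finis, F. Grunewald, P. Tirao, The cohomology of lattices in $\SL(2,\C)$, {\em Experiment. Math.} {\bf 19} (2010), 29--63.

\bibitem[HLTT]{HLTT} M. Harris, K.-W. Lan, R. Taylor, J. Thorne, On the rigid cohomology of certain Shimura varieties, {\em Res. Math. Sci.} {\bf 3} (2016), Paper 37.

\bibitem[Jo]{Jo} B. Jordan, Points on Shimura curves rational over number fields, {\em J. Reine Angew. Math.} {\bf 371} (1986), 92--114.

\bibitem[Oh]{Oh} M. Ohta, On $l$-adic representations of Galois groups obtained from certain two-dimensional abelian varieties, {\em J. Fac. Sci. Univ. Tokyo} {\bf 21} (1974), 299--308.

\bibitem[Op]{Op} OpenAI, Modularity of elliptic curves over imaginary quadratic fields, preprint (2026), github.com/openai/math.

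\bibitem[RS]{RS} A. Rahm, M. H. \c{S}eng\"un, On level one cuspidal Bianchi modular forms, {\em LMS J. Comput. Math.} {\bf 16} (2013), 187--199. Data and numbering are quoted from arXiv:1104.5303.

\bibitem[Ri]{Ri} K. Ribet, Abelian varieties over $\Q$ and modular forms, in {\em Modular curves and abelian varieties}, Progr. Math. {\bf 224} (2004), 241--261.

\bibitem[Sch]{Sch} C. Schembri, Examples of genuine QM abelian surfaces which are modular, arXiv:1804.07225.

\bibitem[Sc]{Sc} A. Scheutzow, Computing rational cohomology and Hecke eigenvalues for Bianchi groups, {\em J. Number Theory} {\bf 40} (1992), 317--328.

\bibitem[Se]{Se} J.-P. Serre, Modular forms of weight one and Galois representations, in {\em Algebraic number fields (Durham, 1975)}, Academic Press (1977), 193--268.

\bibitem[Set]{Set} B. Setzer, Elliptic curves with good reduction everywhere over quadratic fields and having rational $j$-invariant, {\em Illinois J. Math.} {\bf 25} (1981), 233--245.

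\bibitem[ST]{ST} N. Shepherd-Barron, R. Taylor, Mod $2$ and mod $5$ icosahedral representations, {\em J. Amer. Math. Soc.} {\bf 10} (1997), 283--298.

\bibitem[Va]{Va} I. Varma, Local-global compatibility for regular algebraic cuspidal automorphic representations when $\ell\neq p$, {\em Forum Math. Sigma} {\bf 12} (2024).

\bibitem[Ya]{Ya} Y. Yamamoto, On unramified Galois extensions of quadratic number fields, {\em Osaka J. Math.} {\bf 7} (1970), 57--76.

\end{thebibliography}

\end{document}
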